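\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Lagrangian transport through surfaces in stochastic and diffusive flows}
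\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a smooth deterministic flow, the flux through a surface is the sum over $k$
of $k$ times the mass of the particles with $k$ net crossings. We extend this
identity to compressible stochastic flows in any dimension, with arbitrarily
degenerate noise and moving surfaces with boundary. The symmetric partial sums
converge to the flux almost surely, at a polynomial rate. We find the exact
tail of the crossing number, and show that the series converges absolutely if
and only if an explicit integral over the boundary of the surface vanishes.
Averaging gives a Lagrangian formula for the advective--diffusive flux and a
Cauchy limit law for particle counts. A second theorem covers velocity fields
without any differentiability.
\end{abstract}

\section{Introduction}

The amount of a conserved quantity that passes through a surface can be found
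by integrating a flux density, or by sorting the particles according to their
net number of crossings. Zhang \cite{Zhang2013,Zhang2015} developed the second
approach in the plane and called the resulting material sets \emph{donating
regions}. Karrasch \cite{Karrasch} proved that the two approaches agree for
volume-preserving flows and moving surfaces in any dimension. Hofherr and
Karrasch \cite{HK} removed volume preservation. Ding, Hu, Huang and Zhang
\cite{DHHZ} added an explicit construction of the regions and a flux identity
suited to high-order computation. All of this concerns pure advection along
differentiable trajectories.

Two common models lie outside that theory: advection with diffusion, and
advection by a velocity field whose unresolved part is white in time. In both,
a particle that meets the surface typically meets it infinitely often. There
are no transversal crossings to count, and the area formula used in
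\cite{Karrasch,HK} does not apply. If the surface bounds a domain, the endpoints
of a path still determine its net number of crossings; cf.\ \cite{PU}. The
difficulty lies with surfaces that have a boundary, or \emph{edge}, around which
particles can wind.

Let $n\ge2$ and $\cT=[0,\tau]$. Let $\bu,\bs_1,\dots,\bs_d$ be smooth
time-dependent vector fields on $\R^n$, bounded together with all derivatives.
Given independent Brownian motions $W^j$, let $X_t=\varphi_t(p)$ be the flow of
the Stratonovich equation
\begin{equation}\label{eq:sde}
\mathrm{d}X_t=\bu(t,X_t)\dd t+\sum_j\bs_j(t,X_t)\circ\mathrm{d}W^j_t,
\qquad X_0=p.
\end{equation}
We assume nothing about the divergence of these fields or about the rank of
$a=\sum_j\bs_j\bs_j^\top$. Let $\rho_t$ be the push-forward under $\varphi_t$ of
a density $\rho_0\in C_c^\infty(\R^n)$.

Let $\cC_t$ be a smooth isotopy of compact embedded hypersurfaces with smooth,
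possibly empty, boundary, with unit normal $\bn$ and velocity $\bv$. The
Eulerian flux is
\begin{equation}\label{eq:flux}
\cF=\int_\cT\Big(\int_{\cC_t}\rho_t\,(\bu-\bv)\cdot\bn\Big)\dd t
+\sum_j\int_\cT\Big(\int_{\cC_t}\rho_t\,\bs_j\cdot\bn\Big)\circ\mathrm{d}W^j_t .
\end{equation}
Integrals over submanifolds refer to the induced volume, which is counting
measure in dimension zero.

Call a continuous path $x$ \emph{admissible} if $x_0\notin\cC_0$,
$x_\tau\notin\cC_\tau$ and $x_t\notin\partial\cC_t$ for all $t$. Its \emph{net
crossing number} $N$ is that of any sufficiently close smooth path transversal
to the moving surface, where a crossing in the direction $\bn$ counts $+1$.
Section~\ref{sec:count} shows that this is well defined. The donating region
$\cD_k$ is the open set of those $p$ whose path $t\mapsto\varphi_t(p)$ is
admissible with $N=k$.

\begin{problem}\label{problem}
Show that the regions $\cD_k$ exhaust the material, express $\cF$ by their masses
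$m_k=\int_{\cD_k}\rho_0\dd p$, and decide when the classical identity
$\cF=\sum_k k\,m_k$ holds with an absolutely convergent series.
\end{problem}

The answer involves one more Eulerian quantity. Let $a^\perp$ be the restriction
of the quadratic form $a$ to the two-dimensional normal space of
$\partial\cC_t$, and put
\begin{equation}\label{eq:Lambda}
\Lambda=\frac12\int_\cT\Big(\int_{\partial\cC_t}\rho_t\sqrt{\det a^\perp}\Big)\dd t .
\end{equation}

\begin{theorem}\label{thm:main}
Almost surely, the regions $\cD_k$ cover $\R^n$ up to a null set. There is
$\delta>0$ such that, as $K\to\infty$,
\begin{align}
\sum_{|k|\le K}k\,m_k&=\cF+O(K^{-\delta}),\label{eq:main}\\
K\sum_{k>K}m_{\pm k}&=\frac{\Lambda}{\pi}+O(K^{-\delta}),\label{eq:tail}
\end{align}
both in $L^1(\PP)$ and almost surely (with a random constant). If $\rho_0\ge0$,
then almost surely
\begin{equation}\label{eq:abs}
\sum_{|k|\le K}|k|\,m_k=\frac{2\Lambda}{\pi}\log K+O(1).
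\end{equation}
In that case, up to a null event, $\sum_k k\,m_k$ converges absolutely if and
only if $\Lambda=0$.
\end{theorem}

Without noise, $\Lambda=0$ and we recover the identity of
\cite{Karrasch,HK,DHHZ} for smooth data. The closest probabilistic results
concern Brownian motion. Werner \cite{Werner} found the asymptotic area of the
set of points around which a planar Brownian path winds $k$ times. Sauzedde
\cite{S1,S2} proved an almost sure Green formula for such a path, even with
H\"older weights, and a related Cauchy limit theorem. The symmetric truncation
in Eq.~\eqref{eq:main} is the one he uses. For $n\ge3$, Franchi and Le~Jan
\cite{FLJ} proved a long-time Cauchy limit law for the total winding of a
Poisson system of independent Brownian particles around a submanifold of
codimension two. To our knowledge, the pathwise statements
\eqref{eq:main}--\eqref{eq:abs} are new for $n\ge3$ even for additive noise.

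We treat stationary surfaces in Section~\ref{sec:transport} and moving ones in
Section~\ref{sec:moving}. Section~\ref{sec:rough} drops the smoothness of $\bu$
for stationary surfaces and constant, possibly zero, diffusivity.

\section{Illustrative discussion of the main result}

When $\Lambda>0$, the particles with $N>0$ carry an infinite amount through the
surface, and those with $N<0$ carry an infinite amount back. The flux is what
remains after cancellation. The order of summation matters: for $c\ge1$,
Eqs.~\eqref{eq:main} and \eqref{eq:tail} and summation by parts give
\[
\lim_{K\to\infty}\sum_{-K\le k\le cK}k\,m_k=\cF+\frac\Lambda\pi\log c .
\]
If the noise has rank at most one normal to the edge, no such care is needed.
This includes every flow driven by a single Brownian motion.

As an example, let $\cC$ be the horizontal unit disk in $\R^3$, with
$\bn=\boldsymbol e_3$, $\bu=0$ and $\rho_0\equiv1$. (The almost sure statements
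extend to all smooth $\rho_0$ by a cutoff, since they involve $\rho_0$ only near
the compact set $\bigcup_t\varphi_t^{-1}(\cC_t)$.) Shake the fluid rigidly along
some coordinate directions, including the vertical one. The flux is always
$\pi$ times the final vertical displacement, but the donating regions differ.
\begin{itemize}
\item With $\boldsymbol e_3$ alone, $\Lambda=0$. The flux is carried by a
cylinder of index $\pm1$.
\item With $\boldsymbol e_1$ and $\boldsymbol e_3$, we have
$\det a^\perp=\cos^2\phi$ at polar angle $\phi$, so $\Lambda=2\tau$.
\item With all three directions, $\Lambda=\pi\tau$. The particles with more than
$K$ net crossings fill a volume asymptotic to $\tau/K$.
\end{itemize}
For $a=I$ and $\rho\equiv1$, the constant in Eq.~\eqref{eq:tail} agrees with
those of \cite{Werner} and \cite{FLJ}.

Averaging over the noise produces diffusion. The mean density
$\bar\rho=\E\rho$ satisfies
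\begin{equation}\label{eq:fp}
\partial_t\bar\rho+\dv\bJ=0,\qquad
\bJ=\bar\rho\,\bu-\frac12\sum_j\bs_j\dv(\bar\rho\,\bs_j).
\end{equation}
For $\bs_j=\sqrt{2\kappa}\,\boldsymbol e_j$, $j\le n$, this is the
advection--diffusion equation, with $\bJ=\bar\rho\bu-\kappa\nabla\bar\rho$ and
$\E\Lambda=\kappa\int_\cT\int_{\partial\cC_t}\bar\rho$.

\begin{corollary}\label{cor}
The advective--diffusive flux is
\[
\int_\cT\Big(\int_{\cC_t}(\bJ-\bar\rho\bv)\cdot\bn\Big)\dd t=\E\cF
=\lim_{K\to\infty}\sum_{|k|\le K}k\int\PP(p\in\cD_k)\,\rho_0(p)\dd p .
\]
Let $\rho_0$ be a probability density, and let $N_1,N_2,\dots$ be the crossing
numbers of independent solutions of Eq.~\eqref{eq:sde} with initial law
$\rho_0$. Then $(N_1+\dots+N_\nu)/\nu$ converges in law to the Cauchy
distribution with center $\E\cF$ and scale $\E\Lambda$. The truncated mean
$\nu^{-1}\sum_{l\le\nu}N_l\one_{|N_l|\le K}$ estimates $\E\cF$ with mean square
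error $O(K^{-2\delta}+K/\nu)$.
\end{corollary}

Thus, if $\E\Lambda>0$, averaging exact crossing counts does not recover the
flux, however many particles are used. Truncating the counts repairs this.

\section{Eulerian and Lagrangian descriptions}\label{sec:coord}

We use the following standard facts \cite[Chs.~4 and 6]{Kunita}. The maps
$\varphi_t$ are smooth diffeomorphisms, continuous in $t$. The density $\rho_t$
is smooth in space and solves
\begin{equation}\label{eq:spde}
\mathrm{d}\rho+\dv(\rho\bu)\dd t+\sum_j\dv(\rho\bs_j)\circ\mathrm{d}W^j=0 .
\end{equation}
The derivatives of $\varphi_t^{-1}$ have moments of all orders, uniformly in
$(t,x)$. By Sobolev embedding, therefore,
\begin{equation}\label{eq:moments}
\sup_{t\in\cT}\E\|\rho_t\|_{C^k(U)}^r<\infty
\quad\text{for every ball $U$ and all $k,r\ge1$.}
\end{equation}
In particular, $\cF$ and $\Lambda$ are integrable.

Eqs.~\eqref{eq:main} and \eqref{eq:tail} are linear in $\rho_0$, so from now on
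we assume $\rho_0\ge0$. For a function $F$ of the particle and the noise, write
$\av F=\int F\rho_0\dd p$. This is still a random variable. The passage to
Eulerian coordinates reads $\av{f(X_t)}=\int f\rho_t\dd x$. Let
$\mu=\rho_0\dd p\otimes\PP$, and let $\|\cdot\|_r$ be the norm of $L^r(\mu)$.
The generator of $X$ is $L=\bu\cdot\nabla+\frac12\sum_j(\bs_j\cdot\nabla)^2$. We
extend $a$ to a complex \emph{bilinear} form and write
$a:\nabla\xi=\sum_{i,k}a_{ik}\partial_i\xi_k$. Constants $C$ depend only on the
data of Problem~\ref{problem}.

The next lemma is a form of the forward--backward martingale decomposition of
Lyons and Zheng \cite{LZ}. It needs no ellipticity and is proved in
Appendix~\ref{app:LZ}.

\begin{lemma}\label{lem:LZ}
Under $\mu$, each $X_t$ has a density bounded by $C$. For every smooth, compactly
supported $\xi\colon\cT\times\R^n\to\mathbb C^n$ there is $M_\xi\ge0$ with
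$\|M_\xi\|_2^2\le C\iint a(\xi,\bar\xi)\dd x\dd t$ such that, $\mu$-almost
everywhere and for all $t\in\cT$,
\[
\Big|\int_0^t\xi(s,X_s)\circ\mathrm{d}X_s\Big|
+\Big|\int_0^t(a:\nabla\xi)(s,X_s)\dd s\Big|
\le M_\xi+C\int_\cT|\xi(s,X_s)|\dd s .
\]
\end{lemma}

\section{Transport through stationary surfaces}\label{sec:transport}

Here $\cC_t=\cC$ and $\Gamma=\partial\cC$. We realize $\cC$ as the branch cut of
the logarithm of a complex function $z$. A crossing then multiplies $z^\alpha$
by $e^{\pm2\pi i\alpha}$, so It\^o's formula for $z^\alpha$ gives access to the
characteristic function of $N$. Such powers are a classical tool for planar
Brownian windings, where they are local martingales by conformal invariance. We
adapt $z$ to the noise where $a^\perp$ is nondegenerate, and use
Lemma~\ref{lem:LZ} to control the defect elsewhere.

\subsection{Setting}\label{sec:setting}

There is a smooth function $y=y_1+iy_2\colon\R^n\to\mathbb C$, equal to $1$
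outside a closed ball $U$, such that
\begin{equation}\label{eq:y}
\begin{gathered}
y^{-1}\big((-\infty,0]\big)=\cC,\qquad y^{-1}(0)=\Gamma,\\
\nabla y_2=-\bn\ \text{ on }\cC,\qquad
\nabla y_1,\nabla y_2\ \text{ are orthonormal on }\Gamma .
\end{gathered}
\end{equation}
This is the Pontryagin--Thom construction. Extend $\cC$ by a collar to a
hypersurface $\cC'$. Choose a smooth function $s_1$ on $\cC'$ that is negative on
$\cC\setminus\Gamma$, positive on $\cC'\setminus\cC$, and has unit gradient on
$\Gamma$. Extend it constantly along normals to a tubular neighborhood, and let
$s_2$ be the signed distance to $\cC'$ there. Take $y=f\,(s_1-is_2)+1-f$, where
$0\le f\le1$ is compactly supported in that neighborhood and equals $1$ near
$\cC$.

Let $A$ be the $2\times2$ matrix $A_{ik}=a(\nabla y_i,\nabla y_k)$, so that
$\det A=\det a^\perp$ on $\Gamma$. Fix a smooth nonincreasing function $\psi$
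with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$. For $0<\eta\le1$
define the following functions of $(t,x)$:
\[
B=A+\eta^2\psi\Big(\frac{\det A}{\eta^2}\Big)I,\qquad
\lambda=\frac{-B_{12}+i\sqrt{\det B}}{B_{22}},\qquad
z=y_1+\lambda y_2,\qquad
\zeta=\psi\Big(\frac{\det A}{2\eta^2}\Big).
\]
The function $\zeta$ marks the nearly degenerate region. We write $C_\eta$ for
any constant of the form $C\eta^{-C}$. Since $B$ is bounded and
$\det B\ge\eta^4$, the functions $\lambda$, $1/\operatorname{Im}\lambda$, $\zeta$
and their derivatives up to order two are bounded by $C_\eta$. Hence
$|y|/C_\eta\le|z|\le C_\eta|y|$. Also $z=1$ outside $U$.

For $R\ge1$ let $\varepsilon=e^{-R}$ and $\chi=1-\psi(2|z|/\varepsilon)$. Thus
$\chi=0$ where $|z|\le\varepsilon/2$, and $\chi=1$ where $|z|\ge\varepsilon$. Put
\[
q=a(\nabla z,\nabla z),\qquad h=a(\nabla z,\nabla\bar z),\qquad
w=\frac{a(\nabla\chi,\nabla z)}{z}.
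\]
The following deterministic estimates are proved in Appendix~\ref{app:edge}.

\begin{lemma}\label{lem:edge}
Uniformly in $t$, we have $|(1-\zeta)q|\le C_\eta|z|$ and
\begin{gather}
\int_U|z|^{-3/2}\dd x\le C_\eta,\qquad
\int\frac{1-\chi}{|z|}\dd x\le C_\eta\varepsilon,\qquad
\int\zeta|w|\dd x\le C\eta+C_\eta\varepsilon,\label{eq:e1}\\
\int\frac{\chi h}{|z|^2}\dd x\le CR+C_\eta,\qquad
\int\frac{\zeta\chi h}{|z|^2}\dd x\le C\eta R+C_\eta,\label{eq:e2}\\
\Big|\int gw\dd x-2\pi\int_\Gamma g\sqrt{\det a^\perp}\Big|
\le(C\eta+C_\eta\varepsilon)\|g\|_{C^1(U)}\quad\text{for }g\in C^1(U).\label{eq:e3}
\end{gather}
\end{lemma}

\subsection{Counting net crossings -- the logarithm}\label{sec:count}

Let $\Log$ be the principal logarithm. Along an admissible path,
$z_t=z(t,x_t)$ does not vanish. Let $Z_t$ be its continuous logarithm with
$Z_0=\Log z_0$. Suppose first that the path is smooth and transversal. By
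Eq.~\eqref{eq:y} and $\operatorname{Im}\lambda>0$, the curve $z_t$ meets the
negative real axis exactly at the crossings, coming from above at the positive
ones. Therefore
\begin{equation}\label{eq:N}
Z_\tau=\Log z_\tau+2\pi iN .
\end{equation}
The difference $Z_\tau-\Log z_\tau$ is locally constant on the open set of
admissible paths. So $N$ is well defined, and Eq.~\eqref{eq:N} holds, for all of
them.

The Eulerian counterpart of Eq.~\eqref{eq:N} is that, for smooth vector fields
$\boldsymbol F$,
\begin{equation}\label{eq:cut}
-\int\Log z\,\dv\boldsymbol F\dd x
=\int\frac{\boldsymbol F\cdot\nabla z}{z}\dd x-2\pi i\int_\cC\boldsymbol F\cdot\bn .
\end{equation}
To see this, apply the divergence theorem outside $\cC$ and a tube of radius $r$
around $\Gamma$. The function $\Log z$ is supported in $U$ and jumps by $-2\pi i$
in the direction $\bn$, while the tube contributes $O(r|\log r|)$.
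Eqs.~\eqref{eq:N} and \eqref{eq:cut} also hold with $y$ in place of $z$.

Now take $x_t=X_t$. With integrands evaluated at $(s,X_s)$, define
\[
Z^\varepsilon_t=\Log z_0+\int_0^t\frac\chi z\,
\big(\partial_sz\dd s+\nabla z\circ\mathrm{d}X_s\big),\qquad
D_t=\frac12\int_0^t\frac{\chi q}{z^2}\dd s .
\]
Let $S$ be the first time at which $|z_t|\le\varepsilon$, with
$\inf\emptyset=\infty$. Up to time $S$, the process $Z^\varepsilon$ is the
continuous logarithm of $z_t$. Put $G=1+|\Log z_0|+|\Log z_\tau|$.

\begin{lemma}\label{lem:path}
There are $M,M',V,Y\ge0$, with $Y=0$ on $\{S>\tau\}$, such that
\[
G+\sup_t|Z_t^\varepsilon|\le M+V,\qquad G+\sup_t|D_t|\le M'+V+Y,
\]
\[
\|M\|_2^2\le CR+C_\eta,\quad \|M'\|_2^2\le C\eta R+C_\eta,\quad
\|V\|_{3/2}\le C_\eta,\quad \|Y\|_1\le C\eta+C_\eta\varepsilon .
\]
Moreover,
\begin{equation}\label{eq:hit}
\mu(S\le\tau)\le CR^{-1}+C_\eta R^{-3/2}.
\end{equation}
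\end{lemma}

\begin{proof}
Take $V=C_\eta\int_\cT\one_U|z|^{-1}\dd s$ and $Y=\int_\cT\zeta|w|\dd s$ along
the path. Their bounds follow from Eq.~\eqref{eq:e1} and the bounded densities
of $X_s$. Likewise $\|G\|_2\le C_\eta$, so $G$ can be absorbed into $M$ and $M'$.

For $Z^\varepsilon$, apply Lemma~\ref{lem:LZ} to $\xi=\chi\nabla z/z$ and use the
first bound in Eq.~\eqref{eq:e2}. For $D$, apply it to
$\xi=\zeta\chi\nabla z/z$ and use the second bound. Indeed, since
$|(1-\zeta)q|\le C_\eta|z|$, this choice gives
\[
a:\nabla\xi=-\frac{\chi q}{z^2}+\zeta w+O\big(C_\eta\one_U|z|^{-1}\big).
\]
Finally, $S\le\tau$ implies $\operatorname{Re}Z^\varepsilon_S\le-R$, and hence
$M+V\ge R$. Markov's inequality gives Eq.~\eqref{eq:hit}.
\end{proof}

Letting $R\to\infty$ in Eq.~\eqref{eq:hit} shows that $\mu$-almost every path
avoids $\Gamma$. The sets $\cC$ and $\varphi_\tau^{-1}(\cC)$ are null, and
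$\rho_0$ is arbitrary. By Fubini's theorem, the first assertion of
Theorem~\ref{thm:main} follows.

\subsection{The characteristic function}

The next proposition takes the place of the area formula.

\begin{proposition}\label{prop}
There is $\gamma\in(0,1)$ such that, for all $\theta\in\R$,
\[
\E\Big|\av{e^{i\theta N}-1}-i\theta\cF+|\theta|\Lambda\Big|\le C|\theta|^{1+\gamma}.
\]
\end{proposition}

\begin{proof}
The bound is trivial for $|\theta|\ge2\pi$. By conjugation we may thus take
$\theta=2\pi\alpha$ with $0<\alpha<1$. Choose
\[
\eta=\alpha^\beta,\qquad R=\eta^{-1/4}\alpha^{-1}.
\]
Here $\beta\in(0,1/12]$ is so small that each of the finitely many constants
$C_\eta$ used below is at most $C\alpha^{-1/12}$. Note that
$\varepsilon\le\alpha$. We write $\approx$ for equality up to an error of size
$O(\eta^{1/4})$ in $L^1(\PP)$.

Let $T$ be the minimum of $S$ and the first time at which $|D_t|\ge1/\alpha$,
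and let
\[
H=\one_{T\le\tau}+\min\{1,\alpha(M+M'+V)\}.
\]
If $T\le\tau<S$, then $M'+V\ge1/\alpha$. Lemma~\ref{lem:path}, Markov's
inequality and the bound $\min\{1,x\}^2\le x^{3/2}$ for the term $V$ give
\begin{equation}\label{eq:sizes}
\begin{gathered}
\|M'\|_2^2\le C\eta^{3/4}\alpha^{-1},\qquad \|Y\|_1\le C\eta,\qquad
\mu(T\le\tau)\le C\alpha\eta^{1/4},\\
\|H\|_2^2\le C\alpha\eta^{-1/4},\qquad \|H\|_3\le C_\eta\alpha^{1/3}.
\end{gathered}
\end{equation}
For $t\le T\wedge\tau$ consider
\[
\cE_t=\exp\big(\alpha Z^\varepsilon_t+\alpha(1-\alpha)D_t\big).
\]
Then $|\cE_t|\le e|z_t|^\alpha\le C$. Before $T$, It\^o's formula gives
$\mathrm{d}Z^\varepsilon=\mathrm{d}z_t/z_t-\mathrm{d}D$, and the complex
quadratic variation of $Z^\varepsilon$ is $2D$. The terms in $\mathrm{d}D$
therefore cancel, and
\begin{equation}\label{eq:ito}
\mathrm{d}\cE_t=\alpha\,\cE_t\,\frac{\mathrm{d}z_t}{z_t},\qquad
\mathrm{d}z_t=(\partial_t+L)z\dd t+\sum_j\bs_j\cdot\nabla z\dd W^j_t .
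\end{equation}
We evaluate $\alpha^{-1}\av{\cE_{T\wedge\tau}-\cE_0}$ in two ways.

\emph{Step 1: by the endpoints.} Let
\[
\Delta=\cE_{T\wedge\tau}-\cE_0-(e^{2\pi i\alpha N}-1)
-\alpha(\Log z_\tau-\Log z_0+D_\tau).
\]
On $\{T>\tau\}$, Eq.~\eqref{eq:N} gives
\[
\cE_\tau=e^{2\pi i\alpha N}\exp\big(\alpha\Log z_\tau+\alpha(1-\alpha)D_\tau\big).
\]
On this event $G+|D_\tau|\le M'+V$ and $2\pi|N|\le M+V$. In particular,
$\alpha\le H$ and $|e^{2\pi i\alpha N}-1|\le2H$. Expand the last exponential and
$\cE_0$ using
\[
|e^x-1-x|\le C|x|\min\{1,|x|\}\qquad(\operatorname{Re}x\le C).
\]
This gives $|\Delta|\le C\alpha H(M'+V)$. On $\{T\le\tau\}$ we have $H\ge1$ and
$|\Delta|\le C+\alpha(M'+V+Y)$. By H\"older's inequality and
Eq.~\eqref{eq:sizes},
\[
\frac{\|\Delta\|_1}{\alpha}\le C\Big(\frac{\mu(T\le\tau)}\alpha
+\|H\|_2\|M'\|_2+\|H\|_3\|V\|_{3/2}+\|Y\|_1\Big)\le C\eta^{1/4}.
\]
Hence
\begin{equation}\label{eq:step1}
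\alpha^{-1}\av{\cE_{T\wedge\tau}-\cE_0}\approx
\alpha^{-1}\av{e^{2\pi i\alpha N}-1}+\av{\Log z_\tau-\Log z_0+D_\tau}.
\end{equation}

\emph{Step 2: by It\^o's formula.} We claim that
\begin{equation}\label{eq:step2}
\alpha^{-1}\av{\cE_{T\wedge\tau}-\cE_0}\approx\mathcal I:=
\iint\rho\,\frac{(\partial_t+L)z}{z}\dd x\dd t
+\sum_j\int_\cT\Phi_j\dd W^j,
\end{equation}
where $\Phi_j=\int\rho\,z^{-1}\bs_j\cdot\nabla z\dd x$. Integrate
Eq.~\eqref{eq:ito} over the particles. The stochastic Fubini theorem applies
because the integrands are bounded before $T$. The result is $\mathcal I$,
written in Lagrangian coordinates, with the extra factor $\one_{t<T}\cE_t$ in
each integrand. This factor differs from $1$ by at most $CH$. The derivatives of
$z$ are bounded by $C_\eta\one_U$, and H\"older's inequality with
Eq.~\eqref{eq:e1} yields
\[
\av{H\,\one_U(X_t)\,|z_t|^{-1}}\le C_\eta\av{H^3}^{1/3}\|\rho_t\|_{C^0(U)}^{2/3}.
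\]
By the It\^o isometry and Eq.~\eqref{eq:moments}, the error in
Eq.~\eqref{eq:step2} thus has $L^2(\PP)$ norm at most
\[
C_\eta\|H\|_3\,\sup_t\big(\E\|\rho_t\|_{C^0(U)}^4\big)^{1/6}
\le C_\eta\alpha^{1/3}\le C\eta^{1/4}.
\]

\emph{Step 3: identification of the flux.} Both $\Log z$ and
$z^{-1}\bs_j\cdot\nabla z$ are $C^1$ functions of $t$ with values in $L^1(U)$.
By Eq.~\eqref{eq:moments} we may integrate Eq.~\eqref{eq:spde} against them. For
$\Log z$, Eq.~\eqref{eq:cut} gives
\[
\av{\Log z_\tau-\Log z_0}
=\iint\rho\,\frac{\partial_tz+\bu\cdot\nabla z}{z}\dd x\dd t
+\sum_j\int_\cT\Phi_j\circ\mathrm{d}W^j-2\pi i\cF .
\]
The other test functions show that the Stratonovich integrals exceed the It\^o
integrals by
\[
-\frac12\sum_j\iint\dv(\rho\bs_j)\,\frac{\bs_j\cdot\nabla z}{z}\dd x\dd t .
\]
By Eq.~\eqref{eq:e1}, inserting the factor $\chi$ here costs
$O(C_\eta\varepsilon)$ in $L^1(\PP)$. Integration by parts then turns the
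expression into
\[
\frac12\iint\rho\,\Big(\frac\chi z\sum_j(\bs_j\cdot\nabla)^2z
-\frac{\chi q}{z^2}+w\Big)\dd x\dd t .
\]
We remove $\chi$ from the first term at the same cost. This term supplies the
second-order part of $L$. The second term equals $-\av{D_\tau}$, and the third
is $\approx2\pi\Lambda$ by Eq.~\eqref{eq:e3}. Thus
\begin{equation}\label{eq:step3}
\av{\Log z_\tau-\Log z_0+D_\tau}\approx\mathcal I+2\pi\Lambda-2\pi i\cF .
\end{equation}
Eqs.~\eqref{eq:step1}--\eqref{eq:step3} give
$\alpha^{-1}\av{e^{2\pi i\alpha N}-1}\approx2\pi i\cF-2\pi\Lambda$. This is the
assertion with $\gamma=\beta/4$.
\end{proof}

\subsection{Summation over the donating regions}\label{sec:sum}

We now prove Eqs.~\eqref{eq:main}--\eqref{eq:abs}. Let $f$ be smooth and
supported in $[-3,3]$, with $f(0)=0$. Then
$f(x)=\int\hat f(\theta)(e^{i\theta x}-1)\dd\theta$, and
$\int|\theta|^{1+\gamma}|\hat f|\dd\theta\le C\|f\|_{C^4}$. Since
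$\pi|\theta|=\int(1-\cos\theta x)x^{-2}\dd x$, Proposition~\ref{prop} yields, for
real $K\ge1$,
\begin{equation}\label{eq:f}
\E\Big|K\av{f(N/K)}-f'(0)\cF-\frac\Lambda{2\pi}\int_\R\frac{f(x)+f(-x)}{x^2}\dd x\Big|
\le CK^{-\gamma}\|f\|_{C^4}.
\end{equation}
Let $r=K^{-\gamma/5}/2$. Each of the functions $x\one_{|x|\le1}$ and
$\one_{1<\pm x\le2}$ lies between two uniformly bounded functions $f$ as above,
which differ from it only within distance $r$ of its jumps and satisfy
$\|f\|_{C^4}\le Cr^{-4}$. As $\rho_0\ge0$, we obtain in $L^1(\PP)$
\[
\av{N\one_{|N|\le K}}=\cF+O(K^{-\gamma/5}),\qquad
K\av{\one_{K<\pm N\le2K}}=\frac\Lambda{2\pi}+O(K^{-\gamma/5}).
\]
Apply the second formula at $2^lK$, multiply by $2^{-l}$ and sum over $l\ge0$.
This proves Eqs.~\eqref{eq:main} and \eqref{eq:tail} in $L^1(\PP)$, with exponent
$\gamma/5$.

Now let $\delta=\gamma/15$ and $K_l=l^{1/\delta}$. The errors at $K_l$ have
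$L^1$ norm $O(l^{-3})$. After multiplication by $l$ they are still summable, so
almost surely they are $O(1/l)$. The tails $\av{\one_{\pm N>K}}$ are monotone in
$K$, and $K_{l+1}/K_l=1+O(1/l)$. Hence Eq.~\eqref{eq:tail} holds almost surely
for all $K$. For $K_l\le K\le K_{l+1}$, the sum in Eq.~\eqref{eq:main} differs
from its value at $K_l$ by at most
\[
K_{l+1}\av{\one_{K_l<|N|\le K_{l+1}}}=O(1/l).
\]
So Eq.~\eqref{eq:main} holds almost surely too. Finally, Eq.~\eqref{eq:abs}
follows from Eq.~\eqref{eq:tail} and
\[
\sum_{|k|\le K}|k|\,m_k=\int_0^K\av{\one_{|N|>x}}\dd x-K\av{\one_{|N|>K}} .
\]

\section{Moving surfaces}\label{sec:moving}

By isotopy extension \cite[Ch.~8]{Hirsch}, $\cC_t=\Theta_t(\cC_0)$ for a smooth,
compactly supported isotopy $\Theta_t$ of $\R^n$ with $\Theta_0=\mathrm{id}$,
whose velocity field extends $\bv$. The flow $\Theta_t^{-1}\circ\varphi_t$ solves
Eq.~\eqref{eq:sde} with the pull-backs of $\bu-\bv$ and $\bs_j$ as coefficients.
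For this flow the surface is stationary, and the crossing numbers are unchanged.

The flux is unchanged as well, since each integrand in Eq.~\eqref{eq:flux} is the
contraction of the mass form $\rho_t\dd x$ with a vector field. To treat
$\Lambda$, let $y$ be any smooth map to $\R^2$, constant outside a compact set,
with regular zero set $\partial\cC_t$. The coarea formula gives
\[
\int_{\partial\cC_t}\rho_t\sqrt{\det a^\perp}
=\lim_{r\to0}\frac1{\pi r^2}\int_{|y|<r}
\sqrt{\det\big(a(\nabla y_i,\nabla y_k)\big)}\;\rho_t\dd x .
\]
The right-hand side is invariant under changes of coordinates. Thus
Theorem~\ref{thm:main} and Proposition~\ref{prop} hold for moving surfaces.

\begin{proof}[Proof of Corollary~\ref{cor}]
By Eq.~\eqref{eq:spde}, the It\^o correction in Eq.~\eqref{eq:flux} is
$-\frac12\sum_j\int_\cT\int_{\cC_t}\dv(\rho\bs_j)\,\bs_j\cdot\bn$. This
identifies $\E\cF$, and the expectation of Eq.~\eqref{eq:main} gives the flux
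formula. By Proposition~\ref{prop},
$(\E e^{i\theta N_1/\nu})^\nu\to\exp(i\theta\E\cF-|\theta|\E\Lambda)$. The
truncated mean has bias $O(K^{-\delta})$ by Eq.~\eqref{eq:main}, and variance
$O(K/\nu)$ by Eq.~\eqref{eq:tail}.
\end{proof}

\section{Rough velocity fields}\label{sec:rough}

For constant diffusivity $\kappa\ge0$, the averaged identity needs neither a flow
map nor uniqueness of trajectories. With $\kappa=0$, the next theorem applies to
any superposition of integral curves with bounded velocity and density. For
traces on boundaries of domains in that setting, see Bianchini and Bonicatto
\cite{BB}.

\begin{theorem}\label{thm:rough}
Let $\cC$ be stationary and $\bu$ be Borel. Let $X$ be any weak solution of
$\mathrm{d}X=\bu\dd t+\sqrt{2\kappa}\dd W$ on $\cT$ such that each $X_t$ has a
probability density $\rho_t$. Suppose that, for some $r>2$,
\[
\rho_0,\rho_\tau\in L^r_{\rm loc},\qquad
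\rho\bu\in L^1(\cT;L^r_{\rm loc}),\qquad
\kappa\rho\in L^1(\cT;W^{1,r}_{\rm loc}).
\]
Let $\bJ^\varepsilon$ be spatial mollifications of
$\bJ=\rho\bu-\kappa\nabla\rho$. Then the flux
$\cF=\lim_{\varepsilon\to0}\int_\cT\int_\cC\bJ^\varepsilon\cdot\bn$ exists, $X$ is
almost surely admissible, and
\[
\E\big[N\one_{|N|\le K}\big]\to\cF,\qquad K\,\PP(\pm N>K)\to\frac\Lambda\pi,
\]
where $\Lambda=\int_\cT\int_\Gamma\kappa\rho$ in the sense of traces. If
$\kappa=0$, then $N$ is integrable and $\E N=\cF$.
\end{theorem}

\begin{proof}
We use $y$ in place of $z$. The functions $\Log y$ and $\nabla y/y$ have compact
support and lie in $L^{r'}$, since $r'=r/(r-1)<2$. By It\^o's formula,
$\rho_\tau-\rho_0=-\dv\int_\cT\bJ\dd t$ in the sense of distributions. Mollify,
apply Eq.~\eqref{eq:cut} and pass to the limit. This shows that $\cF$ exists and
\begin{equation}\label{eq:r1}
\int(\rho_\tau-\rho_0)\Log y\dd x
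=\iint\frac{\bJ\cdot\nabla y}{y}\dd x\dd t-2\pi i\cF .
\end{equation}

By Eq.~\eqref{eq:y}, the bilinear square $\nabla y\cdot\nabla y$ vanishes on
$\Gamma$. So $\nabla y\cdot\nabla y/y^2$ and the pointwise divergence
$\dv(\nabla y/y)$ are $O(\one_U/|y|)$. Until $X$ hits $\Gamma$, the continuous
logarithm $Z$ of $y(X)$ has drift and quadratic variation rate
\[
\Xi=\frac{\bu\cdot\nabla y}{y}+\kappa\dv\frac{\nabla y}{y}
\qquad\text{and}\qquad 2\kappa\,\frac{\nabla y\cdot\nabla y}{y^2}.
\]
By H\"older's inequality, both are integrable along $X$ with respect to
$\mathrm{d}t\otimes\PP$. Hitting $\Gamma$ would force the continuous local
martingale part of $\operatorname{Re}Z$ to tend to $-\infty$. This is impossible
for a time-changed Brownian motion, so $X$ is almost surely admissible. If
$\kappa=0$, then $2\pi|N|\le2\pi+\int_\cT|\Xi|\dd t$ is integrable.

For $0<\alpha\le1$, the process $e^{\alpha Z}$ is uniformly bounded and has
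integrable drift. Its local martingale part is thus a martingale. By dominated
convergence, $\alpha^{-1}\E[e^{\alpha Z_\tau}-e^{\alpha Z_0}]\to\iint\rho\,\Xi$
as $\alpha\downarrow0$. With Eq.~\eqref{eq:N}, this becomes
\begin{equation}\label{eq:r2}
\lim_{\alpha\downarrow0}\frac{\E e^{2\pi i\alpha N}-1}{\alpha}
=\iint\rho\,\Xi\dd x\dd t-\int(\rho_\tau-\rho_0)\Log y\dd x .
\end{equation}
For smooth $g$, the divergence theorem outside a shrinking tube around $\Gamma$
gives
\[
\int g\,\dv\frac{\nabla y}{y}\dd x
=-\int\frac{\nabla g\cdot\nabla y}{y}\dd x-2\pi\int_\Gamma g .
\]
This extends by continuity to $g\in W^{1,r}_{\rm loc}$. Taking $g=\kappa\rho_t$
and using Eq.~\eqref{eq:r1}, we find that the limit in Eq.~\eqref{eq:r2} is
$2\pi i\cF-2\pi\Lambda$. Hence
$\E e^{i\theta N}=1+i\theta\cF-|\theta|\Lambda+o(|\theta|)$. By dominated
convergence, Eq.~\eqref{eq:f} holds for each fixed $f$, with $\E$ in place of
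$\av\cdot$ and error $o(1)$. The approximation from above and below and the
dyadic summation of Section~\ref{sec:sum} complete the proof.
\end{proof}

The exponent $r=2$ cannot be allowed. Let $n=2$ and $\kappa=0$, and let $\rho$ be
uniform on the disk $|x|<1/2$. Let the particles circle the origin with speed
$(|x|\log(1/|x|))^{-1}$, which is square integrable on the disk. For a radial
segment ending at the origin, $N$ has one sign, and both the flux and $\E N$ are
infinite.

\section{Conclusion}

The donating region identity extends to smooth stochastic flows in every
dimension, realization by realization, provided that the series is summed
symmetrically. The edge integral $\Lambda$ determines the mass of the regions of
high index, decides absolute convergence, and gives the scale of the Cauchy
fluctuations of particle counts. We have not optimized the exponent $\delta$.
Our proofs use the smoothness of the edge, so faces with corners, as they occur
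in finite volume meshes for $n\ge3$, are not covered.

\appendix

\section{Proof of Lemma~\ref{lem:LZ}}\label{app:LZ}

Write $L_t=\frac12a:\nabla^2+b\cdot\nabla$. Its formal adjoint is $\hat L_t+c$,
where $\hat L_t=\frac12a:\nabla^2+\hat b\cdot\nabla$. The coefficients $b$,
$\hat b$ and $c$ are bounded together with all derivatives. Let $\mathsf P$ and
$\hat{\mathsf P}$ be the $\sigma$-finite path laws of the diffusions with
generators $L_t$ and $\hat L_{\tau-t}$, both started from Lebesgue measure.

The adjoints of the transition operators of $X$ solve
$\partial_tf=(\hat L_t+c)f$, so they are given by the Feynman--Kac formula. The
initial value $1$ shows that the marginals of $\mathsf P$ have densities at most
$e^{\tau\|c\|_\infty}$. Comparing finite-dimensional distributions shows that,
under $\mathsf P$, the reversed path $\hat X_t=X_{\tau-t}$ has the law
\[
\exp\Big(\int_\cT c(\tau-t,\hat X_t)\dd t\Big)\,\hat{\mathsf P}.
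\]
The exponential factor is bounded above and below. Hence the marginals of
$\hat{\mathsf P}$ also have bounded densities. Since $\rho_0$ is bounded, the laws
of $X$ and $\hat X$ under $\mu$ are at most $C\mathsf P$ and $C\hat{\mathsf P}$.

Consider the It\^o integrals
\[
F_t=\int_0^t\xi(s,X_s)\cdot\mathrm{d}X_s,\qquad
\hat F_t=\int_0^t\xi(\tau-s,\hat X_s)\cdot\mathrm{d}\hat X_s,
\]
defined under $\mathsf P$ and $\hat{\mathsf P}$, respectively. Each is a
martingale plus a drift bounded by $C\int_\cT|\xi(s,X_s)|\dd s$. By Doob's
inequality, the suprema of the two martingales have second moments at most
$C\iint a(\xi,\bar\xi)\dd x\dd t$ under the respective law, and hence under
$\mu$.

Now $F_t$ is the limit of the left-point Riemann sums of $\xi\cdot\mathrm{d}X$ on
$[0,t]$, and $\hat F_{\tau-t}-\hat F_\tau$ is the limit of the right-point sums.
The mean of the two is the Stratonovich integral. Their difference is the
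covariation $\int_0^ta:\nabla\xi\dd s$. So we may take for $M_\xi$ a fixed
multiple of the sum of the two suprema. \qed

\section{Proof of Lemma~\ref{lem:edge}}\label{app:edge}

\emph{Pointwise bounds.} Let $\ell=(1,\lambda)$. The definition of $\lambda$ gives
\[
B(\ell,\ell)=0,\qquad B(\ell,\bar\ell)=2\sqrt{\det B}\,\operatorname{Im}\lambda .
\]
Since $\nabla z=\nabla y_1+\lambda\nabla y_2+y_2\nabla\lambda$, we have
$q=A(\ell,\ell)+O(C_\eta|z|)$ and $h=A(\ell,\bar\ell)+O(C_\eta|z|)$. Where
$\det A\ge2\eta^2$, we have $B=A$. This proves $|(1-\zeta)q|\le C_\eta|z|$. Where
$\det A\le4\eta^2$, we have $\det B\le C\eta^2$, and so
\[
|A(\ell,\ell)|\le A(\ell,\bar\ell)\le B(\ell,\bar\ell)\le C\eta\operatorname{Im}\lambda .
\]
Where $\det A>4\eta^2$, we have $\zeta=0$ and $B=A$. In either case,
\begin{equation}\label{eq:point}
|q|+\zeta h+\big|h-2\sqrt{\det A}\,\operatorname{Im}\lambda\big|
\le C\eta\operatorname{Im}\lambda+C_\eta|z| .
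\end{equation}
Let $\chi'\ge0$ denote the derivative of $\chi$ with respect to $|z|$. Then
$w=\frac{\chi'}{2|z|}\big(h+q\bar z/z\big)$, and Eq.~\eqref{eq:point} yields
\begin{equation}\label{eq:w}
\zeta|w|+\Big|w-\sqrt{\det A}\,\frac{\chi'\operatorname{Im}\lambda}{|z|}\Big|
\le C\eta\,\frac{\chi'\operatorname{Im}\lambda}{|z|}+C_\eta\chi' .
\end{equation}

\emph{Integrals.} In a fixed tube around $\Gamma$, use the coordinates $(x',y)$,
where $x'$ is the nearest point of $\Gamma$. By Eq.~\eqref{eq:y},
$\mathrm{d}x=(1+O(|y|))\dd x'\dd y$. Outside the tube, $|z|\ge1/C_\eta$. As $|z|$
and $|y|$ are comparable up to $C_\eta$, we obtain the first two bounds in
Eq.~\eqref{eq:e1}, and also $\int\chi'\dd x\le C_\eta\varepsilon$. We claim
further that, for bounded Lipschitz $g$,
\begin{equation}\label{eq:frozen}
\int_U\frac{\chi\operatorname{Im}\lambda}{|z|^2}\dd x\le CR+C_\eta,\qquad
\int g\,\frac{\chi'\operatorname{Im}\lambda}{|z|}\dd x
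=2\pi\int_\Gamma g+O\big(C_\eta\varepsilon\|g\|_{W^{1,\infty}(U)}\big).
\end{equation}
Both claims are trivial if $\varepsilon\ge1/C_\eta$. So we may assume that the
sets $\{|y|\le C_\eta\varepsilon\}$ below lie in the tube. The part of $U$
outside the tube then contributes at most $C_\eta$ to the first integral and
nothing to the second.

Inside the tube, replace $g$ and $\lambda$ by their values at $x'$, the volume
element by $\mathrm{d}x'\dd y$, and $z$ by $z^\circ=y_1+\lambda(t,x')y_2$. Note
that $|z-z^\circ|\le C_\eta|y|^2$. The first integrand changes by at most
$C_\eta/|y|$. The second changes by at most
$C_\eta\varepsilon^{-1}\|g\|_{W^{1,\infty}(U)}$, and only where
$|y|\le C_\eta\varepsilon$. These changes are within the stated errors. The
linear map $y\mapsto z^\circ$ has determinant $\operatorname{Im}\lambda(t,x')$.
In polar coordinates for $z^\circ$, the first integral over $y$ is therefore at
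most $2\pi\log(C_\eta/\varepsilon)$, and the second equals
$2\pi g(x')\int_0^\infty\chi'=2\pi g(x')$. This proves Eq.~\eqref{eq:frozen}.

Since $h$ vanishes outside $U$, Eq.~\eqref{eq:e2} follows from
Eq.~\eqref{eq:point} and the first part of Eq.~\eqref{eq:frozen}. The last bound
in Eq.~\eqref{eq:e1} and Eq.~\eqref{eq:e3} follow from Eq.~\eqref{eq:w} and the
second part, applied to $1$ and to $g\sqrt{\det A}$. Here $\sqrt{\det A}$ is
Lipschitz, being the square root of a nonnegative function on $\R^n$ with bounded
second derivatives. \qed

\end{document}
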